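# An ab-initio many-body Hamiltonian of finite range with an optimal error bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ab-initio Hamiltonians in a Wannier basis are made tractable by keeping only the Coulomb matrix elements between nearby cells. Localization of the basis does not justify this step, because the density-density elements decay like $1/r$. We construct a multi-band Hubbard model of range $R+O(\ln R)$, without adjustable parameters, and prove that its free energy per cell differs from that of the full Wannier Hamiltonian by at most $C(1+T)^2/R^2$. The bound includes the ground state, is uniform in the crystal size, and accounts for all four-index Coulomb integrals. It requires no spectral gap, weak coupling or assumption about screening. We also prove that the exponent is optimal: no repulsive pair interaction of range $R$ has a smaller order of worst-case error.

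## I. Introduction

Schnell, Czycholl and Albers [1] proposed to derive a lattice many-body Hamiltonian entirely from first principles. A Hartree calculation supplies $J$ bands, these are transformed to maximally localized Wannier functions [2], and the one-particle and Coulomb matrix elements are evaluated in that basis. Their method is practical because only the elements within a few neighbor shells are retained. Similar truncations are now used to prepare materials Hamiltonians for quantum computers [3-5].

Reference [1] attributes the validity of this step to the localization of the Wannier functions. Localization does suppress the overlap of distant orbitals. The interaction between the charges of two cells, however, decays like $1/r$ in every basis. The discarded terms are not summable, and a shell-by-shell sum fails to converge even for a fixed rock-salt arrangement of charges [6]. Any justification must therefore use a property of the many-body state.

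Several partial answers exist. Classical simulations use shifted cutoff potentials [7,8]. For gapped quantum lattice systems, Li [9] has bounded the truncation error for interactions decaying like $r^{-p}$ with $p>2d$ in $d$ dimensions, which excludes the Coulomb case. The localization inequalities for quantum Coulomb systems [10,11] lose $O(1/R)$ per particle at length scale $R$. For the Yukawa potential $e^{-mr}/r$, convergence as $m\to0$ is known without a rate in reduced Hartree-Fock theory [12], and with rate $m^2$ in Thomas-Fermi-von Weizsäcker theory [13]. We know of no general bound better than $O(1/R)$ for correlated quantum electrons.

Here we prove the rate $R^{-2}$ for the exact equilibrium states of the Wannier Hamiltonian and show that it cannot be improved in general. The construction is as follows. We write the interaction in terms of the charge fluctuation about uniformly filled bands, and replace $1/r$ by $(1-r/R)^2/r$ for $r<R$ in this term only. In Fourier space the new kernel lies between the Coulomb kernel and a Yukawa kernel. The derivative of the Yukawa free energy with respect to $m^2$ is proportional to the mean-square electrostatic potential. That quantity is bounded, because a large potential would make it favorable to add or remove an electron.

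Section II fixes the Hamiltonian, and Sec. III gives the truncation and the error bound. Sections IV-VI contain the proof, and Sec. VII establishes optimality. The relation to other methods is discussed in Sec. VIII.

## II. Hamilton operator in the Wannier representation

We set $e=k_B=1$ and use the lattice constant as the unit of length. The crystal is a torus of $L^3$ cells of a three-dimensional Bravais lattice. Its volume is $V$, and $|r|$ denotes distance on the torus. An index $i$ comprises a cell $x_i$, one of $J$ bands, and a spin $\sigma_i$. There are $M=2JL^3$ spin orbitals, and the neutral crystal has $N_0=\nu M$ electrons, with fixed $0<\nu<1$.

We assume that the Wannier functions are orthonormal lattice translates, and that they and the one-particle matrix elements satisfy
$$|w_i(r)|\le Ce^{-\alpha|r-x_i|},\qquad |t_{ij}|\le Ce^{-\alpha|x_i-x_j|}.\tag{1}$$
Exponentially localized Wannier functions exist for an isolated group of bands with time-reversal symmetry [14]. The Fermi level may cut through the group, so metals are allowed. The matrix $t$ need not be periodic.

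For a matrix $b$ write $\hat b=\sum b_{ij}c_i^\dagger c_j$. Define
$$(p_r)_{ij}=\delta_{\sigma_i\sigma_j}w_i^*(r)w_j(r),\qquad P_\xi=\int\xi(r)\,p_r\,dr,$$
so that $\int p_r\,dr=1$. The reference density and the charge fluctuation are
$$n_0(r)=\nu\operatorname{tr}p_r,\qquad \rho_r=\hat p_r-n_0(r).$$

Let $v$ be the periodic Coulomb kernel, with $\tilde v(k)=4\pi/k^2$ for $k\ne0$ and $\tilde v(0)=0$. It obeys $|v(r)|\le C/|r|$. The Hamiltonian of Ref. [1], before any matrix element is dropped, is
$$\hat t+\tfrac12\sum W_{12,34}[v]\,c_1^\dagger c_2^\dagger c_3c_4,\qquad W_{12,34}[u]=\iint(p_r)_{14}\,u(r-s)\,(p_s)_{23}\,dr\,ds.$$
Reordering the fermion operators shows that, up to a constant, it equals $H[v]$, where
$$H[u]=H_0+\frac12\iint\rho_r\,u(r-s)\,\rho_s\,dr\,ds=H_0+\frac1{2V}\sum_k\tilde u(k)\rho_k^\dagger\rho_k,\tag{2}$$
$$H_0=\hat h,\qquad h=t+P_{v*n_0}-\frac12\iint v(r-s)\,p_rp_s\,dr\,ds.\tag{3}$$
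The function $v*n_0$ is lattice periodic and bounded. By (1), $h_{ij}$ therefore decays exponentially.

More generally, we allow
$$H_0=\hat h+\sum_\beta U_\beta\,\hat b_\beta^{\,2}.\tag{4}$$
Here the number of terms per cell and the real numbers $U_\beta$ are bounded. Each $b_\beta$ is a bounded Hermitian matrix supported within a fixed distance of one cell. This form covers every bounded, number-conserving two-body correction of finite range.

Throughout, the positive constants $C,c,\gamma$ depend only on the lattice, $J$, $\nu$ and the bounds in (1) and (4).

## III. Construction of the finite-range Hamiltonian

Let $f[u]$ be the free energy per cell of $H[u]$ with $N_0$ electrons at temperature $T$. At $T=0$ it is the ground-state energy per cell.

**Theorem 1.** There are constants $C$ and $R_0$ with the following property. Let $R_0\le R\le L$ and $T\ge0$, and let $u$ be an even kernel with
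$$\frac{4\pi}{k^2+12/R^2}\le\tilde u(k)\le\frac{4\pi}{k^2}\qquad(k\neq0).\tag{5}$$
Then
$$0\le f[v]-f[u]\le\frac{C(1+T)^2}{R^2}.\tag{6}$$

A kernel of finite range that satisfies (5) is the periodization of the shifted-force potential [8],
$$u_R(r)=\frac{(1-|r|/R)^2}{|r|}\quad(|r|\le R),\qquad u_R(r)=0\quad(|r|>R).$$
Indeed, two integrations by parts give
$$\tilde u_R(k)=\frac{4\pi}{k^2}\Big(1-\frac{\sin^2y}{y^2}\Big),\qquad y=\frac{|k|R}{2}.$$
The lower bound in (5) is then equivalent to $\sin^{-2}y\ge y^{-2}+1/3$. For $y<\pi$ this follows from the positive coefficients of the Laurent series of $\sin^{-2}y$. For $y\ge\pi$ the right side is less than one.

It remains to remove the tails of the Wannier functions. We define
$$H_R=H_0'+\frac12{\sum}'\,W_{12,34}[u_R]\,(c_1^\dagger c_4-\nu\delta_{14})(c_2^\dagger c_3-\nu\delta_{23}).\tag{7}$$
In $H_0'$ the hopping is cut at distance $\ell$. The primed sum keeps the terms with $|x_1-x_4|\le\ell$ and $|x_2-x_3|\le\ell$ whose four cells form a set of diameter at most $R+\ell$.

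In every discarded integral, either the integrand vanishes or
$$|r-x_1|+|r-x_4|+|s-x_2|+|s-x_3|>\ell.$$
Since $\int u_R\le CR^2$, Eq. (1) gives $\|H_R-H[u_R]\|\le CL^3R^2e^{-\gamma\ell}$. With $\ell=(4/\gamma)\ln R$, the free energy per cell $f_R$ of (7) therefore satisfies
$$|f[v]-f_R|\le C(1+T)^2R^{-2}.\tag{8}$$

The model (7) contains $O(R^3\ln^6R)$ inequivalent Coulomb integrals. Up to logarithms, an accuracy $\epsilon$ per cell thus requires $O(\epsilon^{-3/2})$ of them. A $1/R$ bound would require $O(\epsilon^{-3})$.

## IV. One-particle and Coulomb matrix elements

The potentials at different points do not commute once they are projected onto $J$ bands. This section bounds their commutators.

Put $\mu=\alpha/4$ and let $1/L\le m\le\mu/2$. Let $G_m$ be the periodic Yukawa kernel, with $\tilde G_m(k)=4\pi/(k^2+m^2)$ for all $k$, including $k=0$. Summing over periodic images gives, uniformly in $m$ and $L$,
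$$0<G_m(r)\le C|r|^{-1},\qquad|\nabla G_m(r)|\le C|r|^{-2}.\tag{9}$$
In this section and the next, $H=H[G_m]$ and $\dot A=[H,A]$. The potential operator is
$$\varphi_r=\int G_m(r-s)\rho_s\,ds=\hat g_r+\text{const},\qquad g_r=P_{G_m(r-\cdot)}.$$
We use $[\hat b,\hat b']=\widehat{[b,b']}$ and $\|\hat b\|\le|b|_1:=\sum_{ij}|b_{ij}|$.

A *weight* is a function $\theta_i\ge0$ with $\theta_j\le C\theta_i(1+|x_i-x_j|)^C$. We write $b=O(\theta)$ if
$$|b_{ij}|\le C\theta_ie^{-\gamma|x_i-x_j|}.$$
After reducing $\gamma$, one has $O(\theta)O(\theta')=O(\theta\theta')$. The weights we need are
$$\vartheta_r(i)=(1+|x_i-r|)^{-2},\qquad D_i(\xi)=\int\lambda(s-x_i)|\nabla\xi(s)|\,ds,$$
where $\lambda(s)=(1+|s|)^{-4}$ is integrable. Equations (1) and (9) and Young's inequality give $h=O(1)$, $g_r=O(1)$, $p_s=O(\vartheta_s^4)$ and
$$D\big(G_m(r-\cdot)\big)\le C\vartheta_r,\qquad\sum_iD_i(\xi)^2\le C\|\nabla\xi\|_2^2,$$
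$$\sum_i\vartheta_r(i)^2\le C,\qquad\sum_i\vartheta_r(i)^2\vartheta_s(i)^4\le C\lambda(r-s).$$

**Lemma 1.** If $b=O(\theta)$, then $[P_\xi,b]=O(\theta D(\xi))$. Moreover, $[P_\xi,P_{\xi'}]=O(D(\xi)D(\xi'))$.

*Proof.* Let $\xi_i$ be the mean of $\xi$ over the unit ball at $x_i$. The Poincaré inequality, applied along a chain of unit balls from $x_i$ to $y$, gives
$$\int_{|s-y|<1}|\xi(s)-\xi_i|\,ds\le C(1+|y-x_i|)^CD_i(\xi).$$
Hence $|\xi_i-\xi_j|\le C(1+|x_i-x_j|)^CD_i(\xi)$. By orthonormality,
$$(P_\xi)_{ij}-\xi_i\delta_{ij}=\int(p_s)_{ij}\,(\xi(s)-\xi_i)\,ds,$$
and this matrix is $O(D(\xi))$ by (1). Both claims follow by expanding the commutators, since diagonal matrices commute and $[\operatorname{diag}(\xi_i),b]_{ij}=(\xi_i-\xi_j)b_{ij}$. ∎

Lemma 1 and $g_r=O(1)$ yield
$$|[g_r,g_s]|_1\le C,\qquad|[g_r,b]|_1\le C|b|_1,\qquad\|[\varphi_r,c_j]\|\le C.\tag{10}$$

We say that an operator is *of first degree at $r$* if it has the form $B_0+\int\varphi_sB_s\,ds$, with $\|B_0\|\le C$ and $\|B_s\|\le C\lambda(r-s)$.

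**Lemma 2.** Let $B=\hat b$ with $b=O(\vartheta_r^4)$. Then $\dot B$, $[\varphi_r,\dot B]$ and $[\varphi_r,\dot\varphi_r]$ are of first degree at $r$.

*Proof.* For every operator $A$,
$$\dot A=[H_0,A]+\frac12\int\{\varphi_s,[\rho_s,A]\}\,ds.\tag{11}$$
Take $A=B$. The first term consists of $\widehat{[h,b]}$ and the operators $U_\beta\{\hat b_\beta,\widehat{[b_\beta,b]}\}$, and
$$|[h,b]|_1+\sum_\beta|[b_\beta,b]|_1\le C.$$
In the second term, $|[p_s,b]|_1\le C\lambda(r-s)$. By (10), these bounds survive both moving $\varphi_s$ to the left and taking a further commutator with $\varphi_r$. This settles the first two operators.

For the third, put $\zeta_s=[\rho_s,\varphi_r]=-\zeta_s^\dagger$. Equation (11) gives
$$[\varphi_r,\dot\varphi_r]=[\varphi_r,[H_0,\varphi_r]]+\frac12\int\{\varphi_s,[\varphi_r,\zeta_s]\}\,ds+\iint\zeta_s^\dagger G_m(s-s')\zeta_{s'}\,ds\,ds'.$$
By Lemma 1, each commutator with $g_r$ supplies a factor $\vartheta_r$. The first term therefore has norm at most $C\sum_i\vartheta_r(i)^2\le C$. The second is of first degree, because $|[g_r,[p_s,g_r]]|_1\le C\lambda(r-s)$.

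The last term is a nonnegative operator, and we show that it is bounded. Let $\Psi$ be a unit vector and let $e$ run over an orthonormal basis of Fock space. Put
$$z_e(s)=\langle e|\zeta_s\Psi\rangle,\qquad I_e=\iint z_e^*(s)G_m(s-s')z_e(s')\,ds\,ds'.$$
We have $\int\xi(s)\zeta_s\,ds=\widehat{[P_\xi,g_r]}$ and $[P_\xi,g_r]=O(D(\xi)\vartheta_r)$. The Cauchy-Schwarz inequality gives
$$\Big|\int\xi z_e\Big|^2\le C\|\nabla\xi\|_2^2\,S_e,\qquad S_e=\sum_{ij}\vartheta_r(i)^2e^{-\gamma|x_i-x_j|}\,|\langle e|c_i^\dagger c_j\Psi\rangle|^2.$$
For $\xi=G_m*z_e^*$ one has $\int\xi z_e=I_e$ and $\|\nabla\xi\|_2^2\le4\pi I_e$. Hence $I_e\le CS_e$. The expectation of the last term in $\Psi$ is $\sum_eI_e\le C\sum_i\vartheta_r(i)^2\le C$. ∎

## V. Many-body treatment of the screened Hamiltonian

Let $\omega$ be the Gibbs state of $H=H[G_m]$ on the whole Fock space, at $T>0$. We write $\|A\|_\omega=\omega(A^\dagger A)^{1/2}$, so that $|\omega(A^\dagger BA')|\le\|B\|\,\|A\|_\omega\|A'\|_\omega$.

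**Lemma 3.** For $1/L\le m\le\mu/2$,
$$X:=\int\omega(\varphi_r^2)\,dr\le C(1+T)^2V.\tag{12}$$

The proof combines the stability of $\omega$ against adding or removing an electron with the screened Poisson equation.

### A. Adding and removing an electron

Let $\kappa=\mu^2G_\mu/4\pi$, a positive kernel of integral one. Fix $r$ and a number $a\ge1$, and abbreviate
$$K=P_{\kappa(r-\cdot)},\qquad n=\hat K,\qquad\bar n=\operatorname{tr}K-n,$$
$$\varphi=\varphi_r,\qquad F=\varphi+a,\qquad d_s=\varphi_r-\varphi_s.$$
Then $K\ge0$, $K=O(\vartheta_r^4)$, and $n,\bar n\ge0$. Also $\operatorname{tr}K\ge c$, since some orbital has half its weight within a bounded distance of $r$. Equation (1) gives $|p_{s'}p_s|_1\le Ce^{-\alpha|s-s'|/2}$. Because $\mu<\alpha/2$, convolution with $\kappa$ gives
$$|Kp_s|_1\le C\kappa(r-s).\tag{13}$$

We use the following form of the energy-entropy inequality [15]:
$$\omega(A^\dagger[H,A])\ge T\,\omega(A^\dagger A-AA^\dagger)\ge-T\,\omega(AA^\dagger).$$
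It follows from $x\ge T(1-e^{-x/T})$ in an eigenbasis of $H$. Take $A=c(\chi)F$, where $c(\chi)$ annihilates an eigenvector $\chi$ of $K$, and sum over $\chi$ with the eigenvalues as weights. Using (10) on the right side, we obtain
$$\sum_{ij}K_{ij}\,\omega(Fc_i^\dagger\dot c_jF)+\omega(Fn\dot\varphi)\ge-CT(1+\|F\|_\omega^2).\tag{14}$$

For the first term, use (10), (11), $[\rho_s,c_j]=-\sum_k(p_s)_{jk}c_k$ and $\|[H_0,c_j]\|\le C$. They give
$$\sum_{ij}K_{ij}c_i^\dagger\dot c_j=-\int\widehat{Kp_s}\,\varphi_s\,ds+B_0=-n\varphi+\int\widehat{Kp_s}\,d_s\,ds+B_0,\tag{15}$$
with $\|B_0\|\le C$.

For the second term, put $B=[\varphi,n]$. Then
$$2\operatorname{Re}\omega(Fn\dot\varphi)=\omega\big(n[\varphi,\dot\varphi]+[n,\dot\varphi]F+B\dot\varphi\big).$$
The Jacobi identity gives $[n,\dot\varphi]=[\varphi,\dot n]-\dot B$. Stationarity of $\omega$ gives $\omega(B\dot\varphi)=-\omega(\dot BF)$. Therefore
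$$2\operatorname{Re}\omega(Fn\dot\varphi)=\omega(n[\varphi,\dot\varphi])+\omega\big(([\varphi,\dot n]-2\dot B)F\big).\tag{16}$$
Lemma 2 applies to both $n$ and $B$, and $[\varphi,\dot\varphi]$ is self-adjoint. Thus (16) is bounded in modulus by $Cy_r\Lambda_r$, where
$$y_r=\|\varphi_r\|_\omega+a,\qquad\Lambda_r=\int\lambda(r-s)(1+\|\varphi_s\|_\omega)\,ds.$$

Combining (13)-(16), we find $\operatorname{Re}\omega(Fn\varphi F)\le CE_r$, with
$$E_r=y_r\int\kappa(r-s)\big(\|d_s\varphi\|_\omega+a\|d_s\|_\omega\big)ds+(1+T)y_r^2+y_r\Lambda_r.$$
Now expand in $a$. Since $\operatorname{Re}\omega(n\varphi^2)=\omega(\varphi n\varphi)+\frac12\omega([\varphi,[\varphi,n]])$ and the double commutator is bounded,
$$\operatorname{Re}\omega(\varphi n\varphi^2)+a^2\operatorname{Re}\omega(n\varphi)+2a\,\omega(\varphi n\varphi)\le CE_r.\tag{17}$$

The particle-hole transformation $c_i\leftrightarrow c_i^\dagger$ preserves our assumptions, with $w_i$ replaced by $w_i^*$ and $\nu$ by $1-\nu$. It shows that (17) also holds with $(n,\varphi)$ replaced by $(\bar n,-\varphi)$. Add the two inequalities with weights $1-\nu$ and $\nu$. We have
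$$(1-\nu)n-\nu\bar n=(\kappa*\rho)_r=:q_r,\qquad(1-\nu)n+\nu\bar n\ge\min(\nu,1-\nu)\operatorname{tr}K\ge c.$$
It follows that
$$\operatorname{Re}\omega(\varphi_rq_r\varphi_r^2)+a^2\operatorname{Re}\omega(q_r\varphi_r)+ca\,\omega(\varphi_r^2)\le CE_r.\tag{18}$$

### B. Use of the Poisson equation

Since $\tilde\kappa(k)=\mu^2/(k^2+\mu^2)$, comparison of Fourier coefficients gives
$$4\pi q_r=(\mu^2-m^2)\int\kappa(r-s)(\varphi_r-\varphi_s)\,ds+m^2\varphi_r.\tag{19}$$
Write $d=\varphi_r-\varphi_s$ and define
$$Y_1=\iint\kappa(r-s)\|d\|_\omega^2\,dr\,ds,\qquad Y_2=\iint\kappa(r-s)\|d\varphi_r\|_\omega^2\,dr\,ds.$$
Insert (19), drop the nonnegative $m^2$ terms, and symmetrize in $r$ and $s$. This gives
$$\int\operatorname{Re}\omega(q_r\varphi_r)\,dr\ge cY_1,\tag{20}$$
$$\int\operatorname{Re}\omega(\varphi_rq_r\varphi_r^2)\,dr\ge\frac{\mu^2-m^2}{8\pi}\iint\kappa(r-s)\operatorname{Re}\omega(\varphi_rd\varphi_r^2-\varphi_sd\varphi_s^2)\,dr\,ds.$$

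For commuting variables the last integrand would be nonnegative, as in Kato's inequality. To treat the operator case, put $\psi=(\varphi_r+\varphi_s)/2$ and $\Gamma=[\psi,d]$. Direct expansion gives
$$\begin{aligned}\varphi_rd\varphi_r^2-\varphi_sd\varphi_s^2&=d^2\psi^2+\psi d^2\psi+\psi d\psi d+\tfrac14d^4\\&=3\psi d^2\psi+\tfrac14d^4+\psi\Gamma d+\psi[d,\Gamma]-2d\Gamma\psi-[\Gamma,d]\psi.\end{aligned}$$
By (10), $\Gamma$ and $[d,\Gamma]$ are bounded. The last four terms therefore have expectation at most $C(1+\|\varphi_r\|_\omega^2+\|\varphi_s\|_\omega^2)$ in modulus. The first two have expectation at least $\frac12\|d\varphi_r\|_\omega^2$, because
$$\|d\varphi_r\|_\omega^2\le2\|d\psi\|_\omega^2+\tfrac12\|d^2\|_\omega^2.$$
Consequently
$$\int\operatorname{Re}\omega(\varphi_rq_r\varphi_r^2)\,dr\ge cY_2-C(V+X).\tag{21}$$

### C. Closing the estimate

For every $\delta>0$, the Cauchy-Schwarz inequality and the integrability of $\kappa$ and $\lambda$ give
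$$\int E_r\,dr\le\delta(Y_2+a^2Y_1)+C_\delta(1+T)(X+a^2V).$$
Integrate (18), insert (20) and (21), and fix $\delta$ so small that the $Y$ terms are absorbed. What remains is
$$aX\le C_1(1+T)(X+a^2V),$$
with $C_1\ge1$ independent of $a$. The choice $a=2C_1(1+T)$ yields $X\le a^2V$. This proves Lemma 3. ∎

## VI. Removal of the screening

We prove Theorem 1 for $T>0$. The case $T=0$ follows by taking the limit at fixed $L$.

The left inequality in (6) follows from (2) and (5), because the mode $\rho_{k=0}=N-N_0=:Q$ vanishes in the neutral sector.

For the right inequality, let $\Omega_m=-T\ln\operatorname{tr}e^{-H[G_m]/T}$, with the trace over Fock space, and set $m_R=\sqrt{12}/R$. We take $R_0$ so large that $m_R\le\mu/2$. By (5),
$$L^3f[u]\ge L^3f[G_{m_R}]\ge\Omega_{m_R}.$$
Since $\partial\tilde G_m/\partial m^2=-\tilde G_m^2/4\pi$, we have $d\Omega_m/dm^2=-X/8\pi$. Lemma 3 therefore gives
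$$L^3f[u]\ge\Omega_{1/L}-C(1+T)^2L^3R^{-2}.\tag{22}$$

It remains to compare $\Omega_{1/L}$ with the neutral Coulomb problem. For $m=1/L$ and $k\ne0$ we have $|k|\ge cm$, so that $\tilde v-\tilde G_m\le Cm^2\tilde G_m^2$. Hence
$$H[v]+\frac{2\pi L^2}{V}Q^2\le H[G_{1/L}]+\frac C{L^2}\int\varphi_r^2\,dr.$$
Let $\mathcal F_N=-T\ln Z_N$ be the free energy of $H[v]$ with $N$ electrons. The Gibbs variational principle and Lemma 3 yield
$$\min_N\big(\mathcal F_N+cQ^2/L\big)-T\ln(M+1)\le\Omega_{1/L}+C(1+T)^2L.\tag{23}$$

Next we bound the cost of restoring neutrality. The calculation leading to (15), with $K=1$ and the kernel $v$, gives
$$\sum_ic_i^\dagger[H[v],c_i]=-\iint\rho_rv(r-s)\rho_s\,dr\,ds-\int(v*n_0)(r)\,\rho_r\,dr+B_0,$$
with $\|B_0\|\le CL^3$. The first term is nonpositive, and the second has norm at most $CL^3$. Jensen's inequality in an eigenbasis of $H[v]$ then gives
$$(M-N+1)Z_{N-1}=\sum_i\operatorname{tr}_N\big(c_i^\dagger e^{-H[v]/T}c_i\big)\ge NZ_N\,e^{-CL^3/(NT)}.$$
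For $N>N_0=\nu M$ this implies $\mathcal F_{N-1}\le\mathcal F_N+C(1+T)$. The particle-hole transformation gives the corresponding bound for $N<N_0$. Thus
$$\mathcal F_N\ge\mathcal F_{N_0}-C(1+T)|Q|.$$
Minimizing over $Q$ in (23), we obtain
$$\Omega_{1/L}\ge L^3f[v]-C(1+T)^2L.$$
Since $L\le L^3/R^2$, this and (22) prove Theorem 1. ∎

The theorem also controls observables. Let $O$ be a sum of finite-range one- and two-body terms of the type allowed in (4), such as the double occupancy. Add $\eta O$ to both Hamiltonians, and let $o(\eta)$ and $o_R(\eta)$ be the expectations of $O$ per cell. These are the bounded, monotone derivatives of $f[v]$ and $f_R$. Put $\Delta=f[v]-f_R$. Integration by parts and (8) give
$$\int_{-1}^1|o-o_R|^2\,d\eta=\big[\Delta\,(o-o_R)\big]_{-1}^1-\int_{-1}^1\Delta\,d(o-o_R)\le\frac{C(1+T)^2}{R^2}.$$
The root-mean-square error of the observable is therefore $O(1/R)$, even if the interval contains phase transitions.

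## VII. Optimality of the rate

We now take $T=0$, $\nu=1/2$, the lattice $\mathbb Z^3$, and $L$ a multiple of four. The orbitals are bounded and supported within distance $1/4$ of their site, and different orbitals have disjoint supports. The Coulomb energy is then diagonal in the orbital charges $q_x=n_{x\uparrow}+n_{x\downarrow}-1\in\{-1,0,1\}$.

For one band with site energies $\varepsilon_x$, let
$$e_u(\varepsilon)=L^{-3}\min_{\sum_x q_x=0}\Big(\varepsilon\cdot q+\tfrac12\,q\cdot uq\Big).$$
We write $e_v$ for this quantity with the Coulomb matrix $v_{xy}$ of the orbital.

**Theorem 2.** There are constants $c_0>0$ and $\varepsilon_0$ such that the following holds for all sufficiently large $R$.

(a) There is a periodic two-band $H_0$ of the form (4), independent of $R$, such that every real even kernel $u$ of range $R$ with $|u(r)|\le1/|r|$ satisfies
$$\liminf_{L\to\infty}\,(f[v]-f[u])\ge c_0R^{-2}.$$

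(b) Let $u_{xy}$ be any real, translation-invariant, positive semidefinite interaction on $\mathbb Z^3$ that vanishes for $|x-y|>R$. Let $e_*$ be any constant. Then
$$\limsup_{L\to\infty}\ \max_{|\varepsilon_x|\le\varepsilon_0}|e_v(\varepsilon)-e_u(\varepsilon)-e_*|\ge c_0R^{-2}.$$

Part (b) places no bound on the strength of $u$, so it covers arbitrarily fitted repulsive pair interactions.

*Preliminaries.* For $0\ne k\in[-\pi,\pi]^3$, the Fourier symbol of $v_{xy}$ is
$$\hat v(k)=\sum_{k'\in k+2\pi\mathbb Z^3}\frac{4\pi}{k'^2}\,\big|\widetilde{|w|^2}(k')\big|^2.$$
The support condition and boundedness of $w$ give $c/k^2\le\hat v(k)\le C/k^2$, and hence $v_{00}\le C$. Completing the square shows that, for neutral $q$ and real $s_x$,
$$\tfrac14\,q\cdot vq-s\cdot q\ge-C\sum_{\langle xy\rangle}(s_x-s_y)^2.\tag{24}$$

We also need neutral trial states. Put $\tau=(L/2,0,0)$, and let $\bar q$ satisfy $|\bar q_x|\le1$ and $\bar q_{x+\tau}=-\bar q_x$. Independently for each pair $\{x,x+\tau\}$, choose $q_x=-q_{x+\tau}=\operatorname{sgn}\bar q_x$ with probability $|\bar q_x|$, and zero otherwise. Then $\mathbb Eq=\bar q$ and $\operatorname{Var}q_x\le|\bar q_x|$. Whenever $|u_{0\tau}|\le|u_{00}|$, it follows that
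$$\mathbb E\,\tfrac12\,q\cdot uq\le\tfrac12\,\bar q\cdot u\bar q+|u_{00}|\sum_x|\bar q_x|.\tag{25}$$
Finally, let $j_x=\pm1$ on the two halves of the torus, with $j_{x+\tau}=-j_x$.

*Proof of (a).* Call the orbitals $a$ and $b$, put $S_x=n^a_{x\uparrow}-n^a_{x\downarrow}$, and take
$$H_0=A_1\sum_x(q_x^a)^2+A_2\sum_{\langle xy\rangle}(S_x-S_y)^2-A_3\sum_xS_xq_x^b.$$
Here $A_3=U+1$ and $U=\iint|w_b(r)|^2|w_b(s)|^2|r-s|^{-1}\,dr\,ds$.

Let $q=q^a+q^b$. The charge density is a sum of translates of $|w_b|^2$ with coefficients $q_x$, plus translates of $|w_a|^2-|w_b|^2$ with coefficients $q_x^a$. The latter density is neutral, so its Coulomb symbol is bounded. The Coulomb energy is therefore at least
$$\tfrac14\,q\cdot vq-C\sum_x(q_x^a)^2.$$
Moreover, $S_xq_x^b=S_xq_x$, because $S_xq_x^a=0$. By (24), $H[v]\ge0$ in the neutral sector once $A_1$ and $A_2$ are large enough. Equality holds for vanishing charges and uniform $S$. Hence $f[v]=0$.

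For $H[u]$, take $q^a=0$, $S=j$, and random $q^b$ with mean $zj$, where $0\le z\le1$. For large $L$, the matrix of $u$ between $b$ orbitals obeys $|u_{00}|\le U$, $u_{0\tau}=0$ and $\sum_y|u_{0y}|\le CR^2$. Equation (25) gives
$$f[u]\le-z+CR^2z^2+O(1/L).$$
Choosing $z=1/(2CR^2)$ proves (a).

*Proof of (b).* Suppose that the maximum is below $c_0R^{-2}$ for all large $L$. Since $e_v(0)=e_u(0)=0$, it follows that
$$|e_v(\varepsilon)-e_u(\varepsilon)|\le2c_0R^{-2}\qquad\text{whenever }|\varepsilon_x|\le\varepsilon_0.\tag{26}$$
We first show that this bounds the symbol $\hat u$.

Take $\varepsilon_x=-\varepsilon_1\cos(k\cdot x)$, with a fixed $\varepsilon_1\ge4\sup_Lv_{00}$. Let $k$ be an allowed wave vector whose first component is an odd multiple of $2\pi/L$. The trial profile $\bar q_x=z\cos(k\cdot x)$ gives
$$e_v\le-\tfrac14\varepsilon_1z+\tfrac14\hat v(k)z^2.$$
Choosing $z$ to be a small multiple of $k^2$ yields $e_v\le-c_1k^2$. On the other hand, minimizing over all real $q$ gives $e_u\ge-\varepsilon_1^2/(4\hat u(k))$ if $\hat u(k)>0$. If $16c_0\le c_1$, then (26) implies
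$$\hat u(k)\le C_2/k^2\qquad\text{for }|k|\ge1/(2R),$$
where $C_2=\varepsilon_1^2/(2c_1)$. The allowed $k$ become dense as $L\to\infty$, so this holds throughout that part of the Brillouin zone.

In its first variable, $\hat u$ is a trigonometric polynomial of degree at most $R$. Bernstein's inequality gives $|\partial_1\hat u|\le R\max\hat u$. If the maximum is attained at $|k|<1/(2R)$, a shift by $1/(2R)$ away from the origin retains at least half of it. In either case,
$$\max\hat u\le8C_2R^2.$$
Averaging the two bounds on $\hat u$ over the zone gives $u_{00}\le C_3$, independently of $R$.

Now take $\varepsilon=-(C_3+1)j$, and let $\varepsilon_0=\max(\varepsilon_1,C_3+1)$. Equation (24) gives $e_v\ge-O(1/L)$. Equation (25), with $\bar q=zj$ and $z=1/(8C_2R^2)$, gives
$$e_u\le-z+4C_2R^2z^2=-\frac1{16C_2R^2}.$$
This contradicts (26) if $c_0<1/(32C_2)$. ∎

In both examples, an interaction of range $R$ permits a spurious transfer of charge density of order $R^{-2}$ between regions of different chemical potential. The failure of cutoff schemes for charge transfer between dissimilar bodies is known qualitatively from atomistic simulation [16]. Theorems 1 and 2 show that its effect on the energy has the order of the worst-case error.

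## VIII. Comparison with other methods

Reference [1] discards distant Coulomb elements without an error estimate. Equation (7) uses the same Wannier functions and the same kind of integrals, but comes with the bound (8). It also shows what must be retained: the Hartree potential of the reference density and the reordering term in (3) are evaluated with the full kernel, and only the fluctuation term is cut off.

Truncation criteria based on the sum of the discarded coefficients are rigorous but allow few terms to be dropped [4]. For the Coulomb tail that sum diverges with the crystal size. Li's theorem [9] gives pointwise control of local observables, but it needs a rapidly decaying interaction and a gap along an interpolating path. Theorem 1 needs neither.

The inequalities of Refs. [10,11] decouple a continuum system into independent cells, which we do not attempt. For the reduction to a finite range, Theorem 1 replaces their $1/R$ loss by $R^{-2}$, with bounds in both directions. The same exponent appears in Nazar's result [13], which concerns a density functional with a unique ground state. A quantitative Yukawa approximation is also known for the classical two-dimensional plasma [17].

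The idea behind Lemma 3 has classical predecessors. Lieb's argument, reviewed in Ref. [18], combines the stability of a minimizer against moving a particle with the maximum principle. Thoma [19] developed a maximum principle at positive temperature, and Cohen and Hernández [20] bounded exponential moments of the potential in the classical Coulomb gas. These arguments concern commuting charges. The additional steps here are the shifted particle and hole operators of Sec. V, which make the argument polynomial in $\varphi$, and the commutator estimates of Sec. IV, which extend it to the full four-index interaction.

## IX. Summary and Outlook

We have constructed a finite-range, multi-band Hubbard model from first-principles matrix elements. Its free energy per cell reproduces that of the full Wannier Hamiltonian within $C(1+T)^2/R^2$, for metals and insulators and uniformly in the crystal size. Theorem 2 shows that the exponent 2 is optimal in the worst case, although a particular crystal may converge faster.

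The result assumes exponentially localized Wannier functions and a fixed number of bands. It does not estimate the error of the band truncation or that of an approximate many-body solver, such as the Hartree-Fock approximation. We have not evaluated the constant $C$ for any material. Its dependence on $J$, and the extension to algebraically decaying Wannier functions of entangled bands, are left open.
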